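\documentclass[11pt,reqno]{amsart}

\usepackage[text={130mm,210mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Failure of Weil's theorem]{On the failure of Weil's theorem for stratified bundles and Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

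\begin{abstract}
By a theorem of Weil, an indecomposable vector bundle of degree zero on a compact Riemann surface comes from a local system. We prove that the analogue for stratified bundles is false on every curve of genus at least two, in every positive characteristic: there is always such a bundle which is not even a Frobenius pullback. When the genus is large compared with the characteristic, this happens in every rank $\geq 2$. The examples belong to a class of unstable bundles for which we give a necessary and sufficient condition for Frobenius descent, in terms of local exponents modulo $p$. As an application, Faltings' uniformization of semistable bundles on Mumford curves extends neither to indecomposable bundles nor to stable principal bundles in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$. When $k=\mathbb{C}$, Weil proved that every indecomposable vector bundle of degree zero on $X$ comes from a representation of the fundamental group \cite{We38,At57}. Now let $k$ be of characteristic $p>0$, and let
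\[
X=X^{(0)}\xrightarrow{F}X^{(1)}\xrightarrow{F}X^{(2)}\longrightarrow\cdots
\]
be the relative Frobenius morphisms. A \emph{stratification} of a vector bundle $E$ on $X$ is a sequence of bundles $E_n$ on $X^{(n)}$, with $E_0=E$, together with isomorphisms $F^*E_{n+1}\cong E_n$. Equivalently, it is an action of the full ring of differential operators, and stratified bundles play the role of local systems in characteristic $p$ \cite{Gi75}. An indecomposable bundle of degree zero still carries a connection \cite{BS06}, but a connection need not come from a stratification.

On a Mumford curve $X=\Omega/\Gamma$, a representation $\rho:\Gamma\rightarrow\GL_r(k)$ of the Schottky group defines a vector bundle $E_\rho$, which is stratified in characteristic $p$. For these curves, the semistable case of Weil's theorem is known.

\begin{thm}[Faltings \cite{Fa83}, van der Put--Reversat \cite{PR86}]\label{thm_faltings}
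Let $X=\Omega/\Gamma$ be a Mumford curve over a complete non-archimedean field $k$. Every semistable vector bundle of degree zero on $X$ is isomorphic to $E_\rho$ for some representation $\rho$ of $\Gamma$.
\end{thm}

Faltings treated discretely valued fields, and van der Put and Reversat removed this assumption. Semistability is not a necessary condition: Gieseker stratified the non-split extension of $K_X^{-1/2}$ by $K_X^{1/2}$ on suitable curves \cite{Gi73}. In genus one, the results of Oda \cite{Od71} show that all indecomposable bundles of degree zero admit stratifications precisely when the curve is ordinary. These facts lead to the following question.

\begin{ques}\label{ques_weil}
Let $X$ be an ordinary curve of genus $g\geq2$, for instance a general curve or a Mumford curve. Does every indecomposable bundle of degree zero on $X$ admit a stratification? If $X$ is a Mumford curve, does every such bundle come from a representation of $\Gamma$?
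\end{ques}

We know of no earlier answer for any such curve. The next example shows where an obstruction comes from.

\begin{examp}\label{ex_intro}
Let $p=g=3$. Choose $x\in X$ with $h^0(\sO_X(2x))=1$ and a line bundle $L$ with $L^2\cong K_X(-2x)$. Then $\deg L=1$ and $h^1(L^2)=1$, so there is a unique non-split extension
\[
0\longrightarrow L\longrightarrow E\longrightarrow L^{-1}\longrightarrow0,
\]
and $E$ is indecomposable. Suppose that $E\cong F^*E'$. The canonical connection cannot preserve $L$, whose degree is prime to $p$. Its second fundamental form is thus a nonzero section of $K_X\otimes L^{-2}\cong\sO_X(2x)$, and has a zero of order exactly two at $x$. In a local horizontal frame, this form is a unit times $df$ for a regular function $f$. But in characteristic three $df$ never has a zero of order exactly two. Hence $E$ is not a Frobenius pullback.
\end{examp}

Our main result is that the answer to Question \ref{ques_weil} is negative for all curves and all primes.

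\begin{thm}\label{thm_main}
Let $X$ be any curve of genus $g\geq2$ in characteristic $p>0$. In each of the following cases, there is an indecomposable bundle of rank $r$ and trivial determinant on $X$ which is not a Frobenius pullback, and hence admits no stratification:
\begin{enumerate}
\item $r>p$ and $r$ lies in a certain residue class modulo $p$, which depends only on $g$ and $p$. In particular, some $r\leq2p$ always occurs;
\item $r=2$, $g\geq\max\{3,p-1\}$, and either $X$ is general or $g>(p-2)^2$;
\item $g\geq6$, $(r-1)(g-4)\geq p$, and either $X$ is general or $g>(p-2)^2$.
\end{enumerate}
\end{thm}

The bundles in this theorem are what we call \emph{rigid chain bundles} (Definition \ref{defn_rigid} and Lemma \ref{lem_unique}). Such a bundle is indecomposable of degree zero, and it is determined by its Harder--Narasimhan quotients. These are line bundles
\[
L_i=L_0\otimes K_X^i(-D_1-\cdots-D_i),\quad 0\leq i\leq r-1,
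\]
where the $D_i$ are effective divisors that do not move. For these bundles we decide the descent problem completely, with no restriction on $p$.

\begin{thm}[Theorem \ref{thm_criterion} and Corollary \ref{cor_mumford}]\label{thm_intro_criterion}
A rigid chain bundle is a Frobenius pullback if and only if, for every $x\in X$, the $r$ integers
\[
i+\ord_x(D_1+\cdots+D_i),\quad 0\leq i\leq r-1,
\]
are pairwise incongruent modulo $p$. On a Mumford curve, this condition is also equivalent to admitting a stratification, and to coming from a representation of the Schottky group.
\end{thm}

One may also try to extend Theorem \ref{thm_faltings} to other structure groups. This fails in every characteristic $p>0$ as well: each Mumford curve carries a stable $\SL_p$-bundle which comes from no homomorphism $\Gamma\rightarrow\SL_p(k)$ (Corollary \ref{cor_principal}). For $p=g=2$, this can be deduced from the work of Laszlo and Pauly \cite{LP02}, who found that Frobenius pullback is not surjective on the moduli space of rank two bundles with trivial determinant.

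\begin{rem}
The connections that occur in the proof are opers with branch points. The description of dormant opers by subsheaves of $F_*M$, for a line bundle $M$, is due to Joshi--Ramanan--Xia--Yu \cite{JRXY06} and Joshi--Pauly \cite{JP15}, and we follow the latter in producing such subsheaves from a general existence theorem for subbundles. Dormant opers with prescribed local exponents were studied by Mochizuki in rank two (\cite{Mo99}, see also \cite{Os07}) and by Wakabayashi in higher rank \cite{Wa22}. Our Theorem \ref{thm_dormant} overlaps with their results, and we prove it directly for all $r$ and $p$. Those works concern bundles with a given connection, whereas Question \ref{ques_weil} requires control of all connections on a given bundle. Rigid chain bundles are designed to provide this control.
\end{rem}

In \S\ref{sect_pre} we fix the terminology and compute local exponents. In \S\ref{sect_par} we prove the existence theorem for parabolic subbundles that is needed in \S\ref{sect_descent}, where the descent criterion is established. Theorem \ref{thm_main} and the applications to Mumford curves are proved in \S\ref{sect_counter}.

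\section{Preliminaries}\label{sect_pre}

From now on, $k$ is algebraically closed of characteristic $p>0$ and $g\geq2$. We write $K=K_X$ and $X'=X^{(1)}$, and we identify the closed points of $X$ and $X'$ by means of $F$.

\subsection{Connections and Frobenius Pullbacks}

A connection on a vector bundle induces connections on its direct summands and on its determinant. By the residue theorem, a line bundle with a connection has degree divisible by $p$. Therefore:

\begin{lem}\label{lem_degree}
Let $(V,\nabla)$ be a bundle with a connection. If a subbundle of $V$ is $\nabla$-invariant or is a direct summand, then its degree is divisible by $p$.
\end{lem}

For a bundle $E'$ on $X'$, the pullback $F^*E'$ has a canonical connection, for which the local sections of $E'$ are horizontal. A connection of this form is called \emph{dormant}. By Cartier's theorem, these are the connections of $p$-curvature zero \cite[Theorem 5.1]{Ka70}.

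\begin{defn}\label{defn_chain}
A \emph{chain datum} of rank $r\geq2$ is a tuple $\bD=(M;D_1,\dots,D_{r-1})$, where $M$ is a line bundle and the $D_i$ are effective divisors on $X$, possibly zero. For $0\leq i\leq r-1$ and $x\in X$, put
\[
L_i=M\otimes K^i(-D_1-\cdots-D_i),\qquad a_i(x)=i+\ord_x(D_1+\cdots+D_i).
\]
The integers $0=a_0(x)<\cdots<a_{r-1}(x)$ are the \emph{exponents} at $x$. We say that $\bD$ is \emph{separated} if the exponents at each point are pairwise incongruent modulo $p$. The \emph{degree} of $\bD$ is
\begin{equation}\label{eq_degD}
\deg\bD=\sum_i\deg L_i=r\deg M+r(r-1)(g-1)-\sum_{x,i}\big(a_i(x)-i\big).
\end{equation}
\end{defn}

Note that a separated datum has rank $r\leq p$.

\begin{defn}
Let $(V,\nabla)$ be a bundle of rank $r$ with a connection. A filtration $V=V^0\supset V^1\supset\cdots\supset V^r=0$ is a \emph{transverse flag} if each $V^i/V^{i+1}$ is a line bundle and $\nabla(V^i)\subset V^{i-1}\otimes K$ for $i\geq1$. In this case $\nabla$ induces $\sO_X$-linear maps
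\[
c_i:V^i/V^{i+1}\longrightarrow(V^{i-1}/V^i)\otimes K,\quad1\leq i\leq r-1.
\]
We say that $(V,\nabla)$ is \emph{of type $\bD$} if it has a transverse flag such that $V/V^1\cong M$ and each $c_i$ is nonzero with zero divisor $D_i$. Then $V^i/V^{i+1}\cong L_i$ for all $i$.
\end{defn}

\subsection{Subsheaves of $F_*M$}

Let $M$ be a line bundle on $X$ and let $A\subset F_*M$ be a subsheaf of rank $r\geq1$. Fix $x\in X$ with local parameter $z$. The ring $R=\sO_{X',x}\subset\sO_{X,x}$ is a discrete valuation ring with parameter $z^p$, and the stalk $A_x$ is an $R$-submodule of $M_x$. Orders of vanishing are always measured on $X$.

\begin{lem}\label{lem_basis}
The $R$-module $A_x$ has a basis $u_0,\dots,u_{r-1}$ whose orders
\[
b_0(x)<\cdots<b_{r-1}(x)
\]
are pairwise incongruent modulo $p$. These integers are the same for all such bases.
\end{lem}

\begin{proof}
For each residue class modulo $p$ that contains the order of a nonzero element of $A_x$, choose an element $u_l$ whose order is least in that class. Nonzero elements of $R$ have order divisible by $p$, so the $u_l$ are linearly independent. The order of any nonzero element of $A_x$ can be raised by subtracting an $R$-multiple of some $u_l$. Thus $A_x\subset\sum_lRu_l+z^{pn}M_x$ for all $n$, and $A_x=\sum_lRu_l$ by Krull's intersection theorem. For any basis with incongruent orders, the order of a linear combination is the least order of its terms. So the orders of the basis are the least ones in their classes, which gives the last assertion.
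\end{proof}

We call the $b_i(x)$ the \emph{orders of $A$ at $x$}. Let $V=F^*A$, with its canonical connection $\nabla$, and let $q:V\rightarrow M$ be adjoint to the inclusion. Define
\begin{equation}\label{eq_flag}
V^0=V,\quad V^1=\ker q,\quad V^{i+1}=\{v\in V^i\mid\nabla v\in V^i\otimes K\}\quad(i\geq1).
\end{equation}
The following is a form of the classical Wronskian computation, see \cite{SV86}.

\begin{prop}\label{prop_orders}
The filtration \eqref{eq_flag} is a transverse flag. For $0\leq i\leq r-1$, the map
\[
q\,c_1\cdots c_i:V^i/V^{i+1}\longrightarrow M\otimes K^i
\]
vanishes at $x$ to order exactly $b_i(x)-i$. In particular,
\begin{equation}\label{eq_plucker}
p\deg A=r\deg M+r(r-1)(g-1)-\sum_{x,i}\big(b_i(x)-i\big).
\end{equation}
\end{prop}

\begin{proof}
We work at $x$. Trivialize $M$, trivialize $K$ by $dz$, and put $\partial=d/dz$. With a basis as in Lemma \ref{lem_basis}, define $\sO_X$-linear forms on $V$ by
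\[
q_j\Big(\sum_lf_l\otimes u_l\Big)=\sum_lf_l\,\partial^ju_l.
\]
Then $q_0=q$ and $\partial(q_j(v))=q_j(\nabla_\partial v)+q_{j+1}(v)$. By induction on $i$, this identity gives
\[
V^i=\bigcap_{j<i}\ker q_j,\qquad\nabla_\partial V^i\subset V^{i-1},\qquad q_i=-q_{i-1}\circ\nabla_\partial\ \text{ on }V^i.
\]

For $i\leq r$, the $i\times i$ minors of $(q_0,\dots,q_{i-1}):V_x\rightarrow\sO_{X,x}^{\oplus i}$ are the Wronskians of $i$ of the functions $u_l$. The Wronskian of functions of orders $n_1,\dots,n_i$ has order at least $\sum n_l-\binom i2$, and its coefficient in this degree is a nonzero multiple of the Vandermonde determinant $\prod_{l<m}(n_m-n_l)$. In our situation this determinant is nonzero in $k$. Hence $V_x/V_x^i$ is free of rank $i$, so that \eqref{eq_flag} is a transverse flag. Moreover, the determinant of $V_x/V_x^i\rightarrow\sO_{X,x}^{\oplus i}$ generates the ideal of these minors, and so has order $\sum_{l<i}(b_l(x)-l)$.

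In a basis adapted to the flag, this map is triangular with diagonal entries $\pm q\,c_1\cdots c_l$ for $l<i$. Comparing two consecutive values of $i$, we obtain the asserted orders. Formula \eqref{eq_plucker} follows by adding the degrees of the $V^i/V^{i+1}$.
\end{proof}

\begin{cor}\label{cor_dictionary}
Let $E'$ be a bundle of rank $r$ on $X'$ and let $\bD=(M;D_1,\dots,D_{r-1})$ be a chain datum. The canonical connection on $F^*E'$ is of type $\bD$ if and only if $E'$ is isomorphic to a subsheaf of $F_*M$ whose orders at every point are the exponents of $\bD$. In this case $\bD$ is separated.
\end{cor}

\begin{proof}
If $b_i(x)=a_i(x)$ for all $i$ and $x$, then Proposition \ref{prop_orders} shows that $q$ is surjective and that $c_i$ has divisor $D_i$.

Conversely, let $V=F^*E'$ be of type $\bD$, and let $q:V\rightarrow V/V^1\cong M$ be the projection. Since the $c_i$ are injective, the given flag satisfies \eqref{eq_flag}. A horizontal local section of $V^1$ therefore lies in $V^r=0$. So the map $E'\rightarrow F_*M$ adjoint to $q$ is injective, and Proposition \ref{prop_orders} gives $b_i(x)=a_i(x)$. The last assertion follows from Lemma \ref{lem_basis}.
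\end{proof}

\section{Subbundles of Parabolic Bundles}\label{sect_par}

To construct subsheaves of $F_*M$ with given orders, we need a parabolic version of Hirschowitz's theorem on the existence of subbundles \cite{Hi88}. We include a proof, which follows the ideas of Hirschowitz and of Schofield's work on quivers \cite{Sc92}. In this section all bundles are on $X'$, and we fix a finite set $S\subset X'$.

\subsection{Definition and Basic Properties}

\begin{defn}
A \emph{parabolic bundle} is a vector bundle $A$ together with chains of subspaces of its fibers
\[
A|_x=A_x^0\supset A_x^1\supset\cdots\supset A_x^p=0,\quad x\in S,
\]
where repetitions are allowed. Its \emph{type} consists of its rank, its degree and the numbers $m_{x,i}(A)=\dim A_x^i/A_x^{i+1}$. We denote by $\sH(A,B)\subset\mathcal{H}om(A,B)$ the sheaf of maps that send $A_x^i$ into $B_x^i$ for all $x$ and $i$.
\end{defn}

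Subbundles and quotient bundles carry the induced chains. The resulting short exact sequences split locally as sequences of parabolic bundles, because a subspace of a filtered vector space has a complement compatible with the filtration. In particular, types are additive. For nonzero $A$ and $B$, the Riemann--Roch theorem gives
\begin{equation}\label{eq_chi}
\chi(A,B):=\chi(\sH(A,B))=\rk(A)\,\rk(B)\,\big(1-g-\delta(A,B)\big),
\end{equation}
where, with $\mu=\deg/\rk$,
\[
\delta(A,B)=\mu(A)-\mu(B)+\sum_{x\in S}\sum_{i>j}\frac{m_{x,i}(A)}{\rk(A)}\cdot\frac{m_{x,j}(B)}{\rk(B)}.
\]
These numbers depend only on the types, and $\chi$ is biadditive. The inner sum is the probability that $i>j$, when $i$ and $j$ are drawn independently with the indicated weights. Since $i>l$ implies $i>j$ or $j>l$, we have
\begin{equation}\label{eq_triangle}
\delta(A,C)\leq\delta(A,B)+\delta(B,C).
\end{equation}

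We use the following standard facts from deformation theory.
\begin{enumerate}
\item[(a)] The parabolic bundles $A$ of a given type form a smooth irreducible stack of dimension $-\chi(A,A)$. Indeed, it is a bundle of flag varieties over the stack of vector bundles. First order deformations of $A$ are classified by $H^1(\sH(A,A))$.
\item[(b)] Extensions $0\rightarrow N\rightarrow A\rightarrow Q\rightarrow0$ are classified by $H^1(\sH(Q,N))$. For fixed types, they form a vector bundle stack of relative dimension $-\chi(Q,N)$ over the stack of pairs $(N,Q)$.
\item[(c)] The obstructions to extending a subbundle $A\subset W$, with its type, along a deformation of $W$ lie in $H^1(\sH(A,W/A))$.
\end{enumerate}

\begin{lem}\label{lem_general}
For a general parabolic bundle $A$ of a given type, every subbundle $0\neq N\neq A$ satisfies $\delta(N,A/N)\leq0$.
\end{lem}

\begin{proof}
We restrict to a nonempty open substack of finite type. The inequality $\delta(N,A/N)>0$ bounds $\deg N$ from below, so the subbundles satisfying it form a bounded family and have finitely many types. For each of these types $\chi(N,A/N)<0$ by \eqref{eq_chi}. By (a) and (b), the pairs $N\subset A$ form a stack of dimension
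\[
-\chi(A,A)+\chi(N,A/N)<-\chi(A,A).
\]
Hence the representable morphism which forgets $N$ is not dominant.
\end{proof}

\subsection{The Existence of Subsheaves}

\begin{prop}\label{prop_subsheaf}
Let $\alpha,\beta$ be types of positive rank with $\chi(\alpha,\beta)\geq0$, and let $W$ be any parabolic bundle of type $\alpha+\beta$. Then $W$ has a subsheaf $A$, with the rank and degree of $\alpha$, such that
\begin{equation}\label{eq_schubert}
\rk\big(A|_x\longrightarrow W|_x/W_x^j\big)\leq\sum_{i<j}m_{x,i}(\alpha),\quad x\in S,\ 0\leq j\leq p.
\end{equation}
\end{prop}

The proof rests on the following vanishing.

\begin{lem}\label{lem_vanishing}
If $\alpha,\beta$ are types of positive rank with $\chi(\alpha,\beta)\geq0$, then $H^1(\sH(A,B))=0$ for a general pair $(A,B)$ of these types.
\end{lem}

\begin{proof}
We use induction on the sum of the ranks. Let $\mathcal U$ be the dense open substack of pairs on which $h^1(\sH(A,B))$ is minimal. Choose $(A,B)\in\mathcal U$ such that both bundles satisfy Lemma \ref{lem_general}. If $H^0(\sH(A,B))=0$, then $h^1=-\chi(\alpha,\beta)\leq0$ and we are done. Otherwise let $f:A\rightarrow B$ be a nonzero parabolic map. Put $N=\ker f$ and $I=A/N$, let $J\subset B$ be the saturation of the image, and put $Q=B/J$. Then $f$ factors through a generically bijective parabolic map $I\rightarrow J$.

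We first arrange that $H^1(\sH(N,Q))=0$. This is clear if $N$ or $Q$ is zero, so suppose that both are nonzero. As $\delta(N,I)\leq0$, inequality \eqref{eq_triangle} gives $\delta(N,Q)\leq\delta(I,Q)$. The number $\delta(A,Q)$ is a weighted mean of these two, so $\delta(N,Q)\leq\delta(A,Q)$. In the same way, $\delta(J,Q)\leq0$ gives $\delta(A,Q)\leq\delta(A,J)$, and hence $\delta(A,Q)\leq\delta(A,B)$. Therefore
\[
\delta(N,Q)\leq\delta(A,B)\leq1-g,
\]
that is, $\chi(N,Q)\geq0$. Now keep the map $I\rightarrow J$ fixed, and consider all pairs of extensions
\[
0\rightarrow N_1\rightarrow A_1\rightarrow I\rightarrow0,\qquad0\rightarrow J\rightarrow B_1\rightarrow Q_1\rightarrow0,
\]
where $N_1,Q_1$ have the types of $N,Q$. By (a) and (b), they form an irreducible stack. The conditions $(A_1,B_1)\in\mathcal U$ and $H^1(\sH(N_1,Q_1))=0$ are open. The first is nonempty by our choice, and the second by induction. We take a point satisfying both, and replace $f$ by the composite $A_1\rightarrow I\rightarrow J\rightarrow B_1$.

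Thus $(A,B)\in\mathcal U$ and $H^1(\sH(N,Q))=0$. Since $\mathcal U$ is smooth and $h^0,h^1$ are constant on it, cohomology commutes with base change there. So $f$ extends to every first order deformation of $(A,B)$. This means that
\[
\Phi:\sH(A,A)\oplus\sH(B,B)\longrightarrow\sH(A,B),\quad(\varphi,\psi)\longmapsto\psi f-f\varphi,
\]
induces the zero map on $H^1$. Let $\mathcal N$ be the kernel of the surjection $\sH(A,B)\rightarrow\sH(N,Q)$. The map $\Phi$ takes values in $\mathcal N$ and is generically onto it. Hence it induces a surjection onto $H^1(\mathcal N)$, and $H^1(\mathcal N)\rightarrow H^1(\sH(A,B))$ is zero. It follows that $H^1(\sH(A,B))$ injects into $H^1(\sH(N,Q))=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop_subsheaf}}]
The conditions \eqref{eq_schubert} are closed in the relative Quot scheme, which is proper. So the parabolic bundles $W$ for which the proposition holds form a closed subset of the stack of type $\alpha+\beta$. By Lemma \ref{lem_vanishing} and (c), this subset contains a neighborhood of $A_0\oplus B_0$, for a general pair $(A_0,B_0)$. The stack is irreducible, and the proposition follows.
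\end{proof}

\section{Frobenius Descent of Rigid Chain Bundles}\label{sect_descent}

In this section we introduce bundles on which all connections have the same type, and we determine which of them are Frobenius pullbacks.

\subsection{Definition and Basic Properties}

\begin{defn}\label{defn_rigid}
A chain datum $\bD$ is \emph{rigid} if the following conditions hold:
\begin{enumerate}
\item[(R1)] $\deg\bD=0$;
\item[(R2)] $\deg D_i<2g-2$ and $h^0(\sO_X(D_i))=1$ for all $i$;
\item[(R3)] $H^0(L_i^{-1}\otimes L_j\otimes K)=0$ whenever $i\geq j+2$;
\item[(R4)] $d_i:=\deg L_i+\cdots+\deg L_{r-1}$ is prime to $p$ for $1\leq i\leq r-1$.
\end{enumerate}
\end{defn}

By (R2), we have $\deg L_0<\cdots<\deg L_{r-1}$. Together with (R1), this gives $d_i>0$ for $1\leq i\leq r-1$. By Serre duality, (R2) and (R3) imply
\begin{equation}\label{eq_ext}
\dim\Ext^1(L_{i-1},L_i)=1,\qquad\Ext^1(L_j,L_i)=0\quad(i\geq j+2).
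\end{equation}

\begin{lem}\label{lem_unique}
Let $\bD$ be rigid. Up to isomorphism, there is a unique filtered bundle $E=E^0\supset\cdots\supset E^r=0$ such that $E^i/E^{i+1}\cong L_i$ and none of the extensions
\begin{equation}\label{eq_step}
0\longrightarrow L_i\longrightarrow E^{i-1}/E^{i+1}\longrightarrow L_{i-1}\longrightarrow0,\quad1\leq i\leq r-1,
\end{equation}
splits. The bundle $E$ is indecomposable of degree zero.
\end{lem}

We denote this bundle by $E(\bD)$ and call it a \emph{rigid chain bundle}.

\begin{proof}
We construct the quotients $Q_i=E/E^i$ successively, starting from $Q_0=0$ and $Q_1=L_0$. By \eqref{eq_ext}, we have $\Ext^1(Q_{i-1},L_i)=0$. Hence the restriction map
\[
\Ext^1(Q_i,L_i)\longrightarrow\Ext^1(L_{i-1},L_i)\cong k
\]
is bijective. So $Q_{i+1}$ must be the extension given by a nonzero class, and this class is unique up to a scalar. This proves existence and uniqueness.

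The filtration is the Harder--Narasimhan filtration, so every endomorphism of $E$ preserves it and acts on $L_i$ by a scalar $t_i$. If $t_i\neq t_{i-1}$, then the eigenspaces would split \eqref{eq_step}. Thus every endomorphism is the sum of a scalar and a nilpotent map, and $E$ is indecomposable.
\end{proof}

\begin{prop}\label{prop_type}
Let $\bD$ be rigid. A bundle with a connection $(V,\nabla)$ is of type $\bD$ if and only if $V\cong E(\bD)$.
\end{prop}

\begin{proof}
Let $\nabla$ be any connection on $E=E(\bD)$. The induced map $E^i\rightarrow(E/E^{i-1})\otimes K$ is $\sO_X$-linear, and it vanishes by (R3). So $E^\bullet$ is a transverse flag. If $c_i=0$, then $E^i$ is $\nabla$-invariant, which contradicts (R4) and Lemma \ref{lem_degree}. Thus $c_i$ is a nonzero section of $L_i^{-1}\otimes L_{i-1}\otimes K\cong\sO_X(D_i)$, and its divisor is $D_i$ by (R2).

Conversely, let $(V,\nabla)$ be of type $\bD$. The kernel of the surjection
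\[
\mathcal{H}om(V/V^i,V^i)\longrightarrow\mathcal{H}om(L_{i-1},L_i)
\]
is filtered by line bundles $L_j^{-1}\otimes L_l$ with $l\geq j+2$. By \eqref{eq_ext}, the map $\Ext^1(V/V^i,V^i)\rightarrow\Ext^1(L_{i-1},L_i)$ is therefore injective. If the extension $V^{i-1}/V^{i+1}$ were split, then $V^i$ would be a direct summand of $V$. This again contradicts (R4) and Lemma \ref{lem_degree}. Hence $V\cong E(\bD)$ by Lemma \ref{lem_unique}.
\end{proof}

\subsection{The Existence of Frobenius Descents}

The next theorem applies to all chain data, rigid or not.

\begin{thm}\label{thm_dormant}
There exists a dormant connection of type $\bD$ if and only if $\bD$ is separated and $p$ divides $\deg\bD$.
\end{thm}

\begin{proof}
The conditions are necessary by Corollary \ref{cor_dictionary} and Lemma \ref{lem_degree}. Suppose that they hold, so that $r\leq p$. Let $S$ be the support of $\sum D_i$, and write
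\[
a_i(x)=\bar a_i(x)+p\,n_i(x),\quad0\leq\bar a_i(x)<p.
\]
The remainders $\bar a_i(x)$ are distinct. Let $s_0(x)<\cdots<s_{r-1}(x)$ be the same numbers in increasing order. For $x\notin S$ we have $s_i(x)=i$ and $n_i(x)=0$.

We first find a subsheaf $A\subset F_*M$ of rank $r$ with orders $s_i(x)$ at every $x$. If $r=p$, then $s_i(x)=i$ and we take $A=F_*M$. Let $r<p$, and put
\[
e=\frac{\deg\bD}{p}+\sum_{x,i}n_i(x)\in\mathbb Z.
\]
By \eqref{eq_degD},
\begin{equation}\label{eq_e}
pe=r\deg M+r(r-1)(g-1)-\sum_{x,i}\big(s_i(x)-i\big).
\end{equation}
The bundle $W=F_*M$ has rank $p$ and degree $\deg M+(p-1)(g-1)$. We give it the parabolic structure $W_x^j=z^jM_x/z^pM_x$ at each $x\in S$. Let $\alpha$ be the type of rank $r$ and degree $e$ for which $m_{x,j}(\alpha)$ is $1$ if $j$ is one of the $s_i(x)$, and $0$ otherwise. Let $\beta$ be the type such that $W$ has type $\alpha+\beta$. Then
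\[
\sum_{i>j}m_{x,i}(\alpha)\,m_{x,j}(\beta)=\sum_i\big(s_i(x)-i\big),
\]
and \eqref{eq_chi} and \eqref{eq_e} give
\[
\chi(\alpha,\beta)=r\deg W-pe-r(p-r)(g-1)-\sum_{x,i}\big(s_i(x)-i\big)=0.
\]

Let $A\subset W$ be a subsheaf given by Proposition \ref{prop_subsheaf}, with orders $b_i(x)$. The left side of \eqref{eq_schubert} is the number of indices $i$ with $b_i(x)<j$. Taking $j=s_i(x)$, we obtain $b_i(x)\geq s_i(x)$ for $x\in S$. For $x\notin S$ this inequality is trivial. Since $\deg A=e$, a comparison of \eqref{eq_plucker} and \eqref{eq_e} now forces $b_i(x)=s_i(x)$ for all $i$ and $x$.

Finally, for $x\in S$ choose a basis $u_0,\dots,u_{r-1}$ of $A_x$ with $\ord_x u_i=\bar a_i(x)$. Let $E'\subset A$ be the subsheaf which equals $A$ outside $S$, and whose stalk at $x\in S$ is generated by the elements $z^{pn_i(x)}u_i$. The orders of $E'$ at every point are the exponents of $\bD$. By Corollary \ref{cor_dictionary}, the canonical connection on $F^*E'$ is of type $\bD$.
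\end{proof}

Together with Proposition \ref{prop_type}, this yields the descent criterion.

\begin{thm}\label{thm_criterion}
A rigid chain bundle $E(\bD)$ is a Frobenius pullback if and only if $\bD$ is separated. Every bundle $E'$ with $F^*E'\cong E(\bD)$ is stable of degree zero.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{prop_type}, Theorem \ref{thm_dormant} and (R1). Now let $V=F^*E'\cong E(\bD)$. Then $\deg E'=0$, and $E'\subset F_*M$ by Corollary \ref{cor_dictionary}. Let $N\subset E'$ be a subbundle of rank $s$, with $0<s<r$. The flag \eqref{eq_flag} of $F^*N$ is obtained by intersecting $F^*N$ with that of $V$. By Proposition \ref{prop_orders}, its $s$-th step is zero. So $F^*N\rightarrow V/V^s$ is an injective map between bundles of rank $s$, and $p\deg N\leq-d_s<0$.
\end{proof}

\section{Counterexamples to Weil's Theorem}\label{sect_counter}

By Lemma \ref{lem_unique} and Theorem \ref{thm_criterion}, to prove Theorem \ref{thm_main} we have to find rigid data which are not separated. We specify a datum by integers $d_1,\dots,d_{r-1}$, with $d_0=d_r=0$, and by effective divisors with
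\begin{equation}\label{eq_difference}
\deg D_i=2g-2-(2d_i-d_{i-1}-d_{i+1}).
\end{equation}
For any $M$ of degree $-d_1$, we then have $\deg L_i=d_i-d_{i+1}$. So (R1) holds, and the $d_i$ are the integers in (R4). Since $\mathrm{Pic}^0(X)$ is divisible, we can and do choose $M$ such that $\bigotimes_iL_i$ is trivial. For (R3), note that
\begin{equation}\label{eq_R3}
L_i^{-1}\otimes L_j\otimes K\cong K^{1-(i-j)}(D_{j+1}+\cdots+D_i).
\end{equation}

\subsection{Case I: Arbitrary Curves}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} (1)}]
We claim that there is a class $\bar r\in\mathbb F_p$ for which
\[
(g-1)\,t\,(\bar r-t)=1
\]
has no solution $t\in\mathbb F_p$. If $p$ divides $g-1$, any class will do. Otherwise, take $\bar r$ outside the image of the map $\mathbb F_p^\times\rightarrow\mathbb F_p$ given by $t\mapsto t+((g-1)t)^{-1}$. This image has at most $p-1$ elements.

Let $r>p$ be in the class $\bar r$, so that $r\geq3$, and put
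\[
d_i=(g-1)\,i\,(r-i)-1,\quad1\leq i\leq r-1.
\]
Then (R4) holds. By \eqref{eq_difference}, the divisors $D_1=x$ and $D_{r-1}=y$ are points and the other $D_i$ are zero. So (R2) holds. The line bundles \eqref{eq_R3} with $i\geq j+2$ have negative degree unless $g=2$ and $r=3$. In that case the only one is $K^{-1}(x+y)$, and we choose $x+y\notin|K|$. Thus $\bD$ is rigid. It is not separated, because $r>p$.
\end{proof}

\subsection{Case II: Rank Two}

In ranks $r\leq p$ we make two exponents congruent at a single point. For this we need divisors that do not move and have a prescribed multiplicity.

\begin{lem}\label{lem_point}
Suppose that $X$ is general or that $g>(p-2)^2$. There is a point $x\in X$ with the following property: whenever $0\leq m\leq n\leq g$ and $m\leq p-1$, there is an effective divisor $D$ of degree $n$ with $\ord_xD=m$ and $h^0(\sO_X(D))=1$.
\end{lem}

\begin{proof}
If $h^0(\sO_X(D))=1$ and $\deg D<g$, then $h^1(\sO_X(D))>0$, and adding a general point to $D$ does not change $h^0$. So it suffices to find $x$ with $h^0(\sO_X(m_0x))=1$, where $m_0=\min\{g,p-1\}$. The existence of such a point is an open condition on the curve. It holds for a hyperelliptic curve, at any point where the double cover is unramified. Hence it holds for a general curve.

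Now suppose that there is no such point on $X$. Then for every $x$ there is a nonconstant function $f_x$ of degree less than $p$ whose only pole is $x$. These functions are separable. Fix $x$, choose a point $y$ at which $f_x$ is unramified, and let $Z$ be the smooth projective curve with function field $k(f_x,f_y)$. The map $X\rightarrow Z$ is unramified at $y$ because $f_x$ factors through it, and it is totally ramified at $y$ because $f_y$ does. So it is an isomorphism. Thus $X$ is birational to a curve of bidegree at most $(p-1,p-1)$ in $\mathbb P^1\times\mathbb P^1$, and $g\leq(p-2)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} (2)}]
We choose an even integer $n$ with $p-1\leq n\leq g$ such that $d_1=g-1-n/2$ is prime to $p$. If $p=2$, take $n=2$ for odd $g$ and $n=4$ for even $g$. If $p$ is odd, take $n=p-1$, unless $p$ divides the positive integer $g-(p+1)/2$. In that case $g>p+1$, and we take $n=p+1$.

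By Lemma \ref{lem_point}, there is an effective divisor $D_1$ of degree $n$ with $\ord_xD_1=p-1$ and $h^0(\sO_X(D_1))=1$. We have $n\leq g<2g-2$, and (R3) is empty. So the datum is rigid. Its exponents at $x$ are $0$ and $p$.
\end{proof}

\subsection{Case III: Other Ranks}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main} (3)}]
Put $a=\lceil g/2\rceil+1$. Since $g\geq6$, we have
\[
g+2\leq2a\leq\min\{g+3,\,2g-4\}.
\]
For $1\leq i\leq r-1$, choose $\epsilon_i\in\{0,1\}$ such that $d_i=a\,i(r-i)-\epsilon_i$ is prime to $p$. Then $2d_i-d_{i-1}-d_{i+1}$ lies between $2a-2$ and $2a+2$. So the degrees $n_i$ prescribed by \eqref{eq_difference} satisfy $0\leq n_i\leq g-2$. In particular, the line bundles \eqref{eq_R3} with $i\geq j+2$ have negative degree. Moreover,
\[
\sum_{i=1}^{r-1}(n_i+1)=(r-1)(2g-1)-d_1-d_{r-1}\geq(r-1)(g-4)\geq p.
\]
Let $l$ be the least index with $\sum_{i\leq l}(n_i+1)\geq p$. Put $m_i=n_i$ for $i<l$, put $m_i=0$ for $i>l$, and define $m_l$ by
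\[
\sum_{i\leq l}(m_i+1)=p.
\]
Then $0\leq m_i\leq\min\{n_i,p-1\}$ for all $i$. Lemma \ref{lem_point} gives effective divisors $D_i$ of degree $n_i$ with $\ord_xD_i=m_i$ and $h^0(\sO_X(D_i))=1$. The resulting datum is rigid, and $a_l(x)=p\equiv a_0(x)\pmod p$.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item Condition (R2) implies $\deg D_i\leq g$, so the exponents of a rigid datum are at most $(r-1)(g+1)$. By Theorem \ref{thm_criterion}, every rigid chain bundle is a Frobenius pullback when $p>(r-1)(g+1)$. Within this class of bundles, the bound $g\geq p-1$ in Case II is therefore optimal, and the factor $g-4$ in Case III cannot be replaced by anything larger than $g+1$.
\item Let $p$ be odd, and replace $D_1$ in Case II by a general effective divisor of the same degree. The exponents at each point become $(0,1)$ or $(0,2)$, so the new bundle is a Frobenius pullback. Thus Frobenius descent of an indecomposable bundle is not determined by its Harder--Narasimhan polygon.
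\end{enumerate}
\end{rem}

\subsection{Mumford Curves}

Now let $k$ be complete for a non-archimedean absolute value, and let $X=\Omega/\Gamma$ be a Mumford curve. Then $X'$ is again a Mumford curve. Its Schottky group is identified with $\Gamma$ by raising matrix entries to the $p$-th power, and $F$ is induced by $z\mapsto z^p$. A representation $\rho$ of $\Gamma$ thus defines a bundle $E'_\rho$ on $X'$, and
\begin{equation}\label{eq_rho}
E_\rho\cong F^*E'_\rho.
\end{equation}
By iteration, $E_\rho$ is stratified.

\begin{cor}\label{cor_mumford}
For a rigid chain bundle $E=E(\bD)$ on a Mumford curve in characteristic $p$, the following are equivalent:
\begin{enumerate}
\item $E\cong E_\rho$ for a representation $\rho$ of $\Gamma$;
\item $E$ admits a stratification;
\item $\bD$ is separated.
\end{enumerate}
In particular, every such curve of genus $g\geq2$ carries an indecomposable bundle of degree zero which comes from no representation of $\Gamma$.
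\end{cor}

\begin{proof}
We have just seen that (1) implies (2), and (2) implies (3) by Theorem \ref{thm_criterion}. If (3) holds, the same theorem gives $E\cong F^*E'$ with $E'$ stable of degree zero. By Theorem \ref{thm_faltings}, $E'\cong E'_\rho$ for some $\rho$, and (1) follows from \eqref{eq_rho}. The last assertion follows from Theorem \ref{thm_main} (1).
\end{proof}

We turn to principal bundles. Here there is an obstruction even in the stable case.

\begin{prop}\label{prop_trace}
Let $\pi:Y\rightarrow X$ be a connected \'etale Galois cover whose group $\langle\sigma\rangle$ has order $p$. For a general point $y\in Y$, the bundle $E=\pi_*\sO_Y(\sigma y-y)$ is stable of rank $p$ with $\det E\cong\sO_X$, and no connection on $E$ induces the trivial connection on $\det E$.
\end{prop}

\begin{proof}
Put $N=\sO_Y(\sigma y-y)$. If $\sigma^*N\cong N$, then $\sigma^2y+y\sim2\sigma y$, and so $h^0(\sO_Y(2\sigma y))\geq2$. As $Y$ has genus at least two, this happens for only finitely many $y$. For the other points, $\pi^*E=\bigoplus_j(\sigma^j)^*N$ is a sum of pairwise non-isomorphic line bundles of degree zero. Its subbundles of nonnegative degree are the partial sums, and no proper nonzero partial sum is $\sigma$-invariant. Hence $E$ is stable.

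By Artin--Schreier theory, there are an open cover $\{U_j\}$ of $X$ and functions $t_j$ on $\pi^{-1}(U_j)$ such that $t_j\circ\sigma=t_j+1$ and $1,t_j,\dots,t_j^{p-1}$ is a basis of $\pi_*\sO_Y$ over $U_j$. The differences $t_j-t_l$ and the forms $dt_j$ come from $X$. So the sections $1\wedge t_j\wedge\cdots\wedge t_j^{p-1}$ glue to a trivialization of $\det\pi_*\sO_Y$, which is horizontal for the connection induced by $d$. Since $\sigma y$ and $y$ have the same image in $X$, this section also trivializes $\det E$.

Let $\omega$ be a rational $1$-form on $Y$ whose only poles are simple poles at $\sigma y$ and $y$, with residues $1$ and $-1$. Then $d+\omega$ is a regular connection on $N$, and its direct image $\nabla_0$ is a connection on $E$. Any connection on $E$ has the form $\nabla_0+\theta$ with $\theta\in H^0(\mathcal{E}nd(E)\otimes K)$. It induces $d+\eta$ on $\det E$, where
\[
\eta=\mathrm{Tr}_\pi(\omega)+\mathrm{tr}(\theta).
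\]
Let $t_j$ act on $E|_{U_j}$ by multiplication, and put $\eta_j=\mathrm{Tr}_\pi(t_j\omega)+\mathrm{tr}(t_j\theta)$. Then $\eta_j-\eta_l=(t_j-t_l)\eta$. If $\eta=0$, the $\eta_j$ glue to a rational form on $X$. Its only pole is at $\pi(y)$, with residue $t_j(\sigma y)-t_j(y)=1$. This contradicts the residue theorem.
\end{proof}

\begin{cor}\label{cor_principal}
Every Mumford curve of genus $g\geq2$ in characteristic $p$ carries a stable bundle of rank $p$ with trivial determinant which is not isomorphic to $E_\rho$ for any $\rho:\Gamma\rightarrow\SL_p(k)$.
\end{cor}

\begin{proof}
A surjection from the free group $\Gamma$ onto $\mathbb Z/p$ defines a cover as in Proposition \ref{prop_trace}. Let $E$ be the bundle constructed there. If $\rho$ takes values in $\SL_p(k)$, then $\det E'_\rho$ is trivial. So the canonical connection given by \eqref{eq_rho} induces the trivial connection on $\det E_\rho$, and $E_\rho\not\cong E$.
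\end{proof}

Both obstructions use the characteristic of $k$ itself, and our arguments say nothing about the following case.

\begin{ques}
Let $X$ be a Mumford curve of genus $g\geq2$ over an algebraically closed field of characteristic zero, for example over $\mathbb C_p$. Does every indecomposable bundle of degree zero on $X$ come from a representation of the Schottky group?
\end{ques}

\end{document}
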